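\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\clos}{\mathop{\mathrm{cl}}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\Pow}{\mathrm{POW}}
\newcommand{\Div}{\mathrm{DIV}}
\newcommand{\Mul}{\mathrm{MUL}}
\newcommand{\Sq}{\mathrm{SQ}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\pw}{\mathcal{Z}}

\begin{document}

\title{Undecidability of Reachability by Pairwise Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that no algorithm decides whether one multiset of dyadic rationals can be turned into another by repeatedly replacing two of its elements with two copies of their average. This is the mix-reachability problem of microfluidics, whose decidability was left open by Coviello Gonzalez and Chrobak. The problem is undecidable already for one fixed initial multiset.

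The proof rests on Zhan's theorem that every limit of products of pairwise averaging matrices is a finite product of averagings over subsets. We deduce that suitably chosen numbers behave like colors, so that the final value of an element reveals which inputs contributed to it. A target can then force the averaging steps to follow a prescribed network, and such networks can express Diophantine equations.
\end{abstract}

\section{Introduction}

A microfluidic chip prepares samples from droplets of equal volume. Its basic component is a mixer, which receives droplets of concentrations $x$ and $y$ and releases two droplets of concentration $(x+y)/2$. An acyclic circuit of mixers is called a \emph{mixing graph}. The first question about this model is which conversions are possible at all:
\begin{quote}
\textsc{Mix-Reachability.} Given two multisets $I$ and $T$, each consisting of $n$ dyadic rationals in $[0,1]$, is there a mixing graph that converts $I$ into $T$?
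\end{quote}
For example, $\{0,0,1\}$ can be converted into $\{3/8,3/8,1/4\}$, while $\{0,1\}$ cannot be converted into $\{1/4,3/4\}$. The same operation is known as gossip in distributed computing, where the question becomes whether $n$ fully connected agents can reach a given state.

Coviello Gonzalez and Chrobak \cite{CC20} solved the case in which all elements of $T$ are equal, with a polynomial-time algorithm and mixing graphs of polynomial size. For general targets they left open even whether the problem is decidable.

There are reasons to expect an algorithm. Every nontrivial step decreases the variance, so the process can never return to an earlier state. There is also no visible place to store a program, since there is a single operation and it may be applied to any pair at any time. Nevertheless, we prove the following.

\begin{theorem}\label{thm:main}
\textsc{Mix-Reachability} is undecidable. Moreover, there is a fixed multiset $I$ for which the set of targets reachable from $I$ is complete for the recursively enumerable sets.
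\end{theorem}

It follows that no computable function of $I$ and $T$ bounds the size, the depth, or the intermediate precision that a mixing graph may need. We do not optimize the number of droplets. Our $I$ contains many different concentrations, and we do not settle the special case in which all input concentrations are $0$ or $1$.

\subsection{Proof Overview}

Suppose for a moment that the droplets were dyed, and that the target could specify which colors occur in each output. This would give much control. If exactly two outputs may contain both red and blue, then red meets blue in exactly one mixer, and the two droplets leaving that mixer are never mixed with anything else. If their concentration is prescribed too, we obtain a linear equation between one red droplet and one blue droplet.

A droplet carries only one number, however, and that number must also hold the data. The obvious remedy is to place each color near its own generic real number, and to store the data in small deviations. This would fail if the achievable mixing proportions were dense, since wrong proportions could then imitate the right concentration to any accuracy. Here we use the main idea of Zhan \cite{Zha20}: the closure of the semigroup of pairwise averagings is generated by the finitely many averagings over subsets. The achievable proportions thus lie in a compact set of rational vectors, which a generic linear functional maps injectively to the line. In Section~\ref{sec:colors} we conclude that an approximate concentration determines the exact set of colors, however long the run was.

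With colors we can confine the mixing to separate pools, though within a pool it remains arbitrary. Consider a pool with one droplet of concentration $u$ and $k-1$ droplets of concentration $0$. For $k=2$, it produces two equal droplets. For $k=3$, it multiplies the deviations from the mean by a power of $-1/2$. For $k=16$, it produces only dyadic multiples of $u$, and any such multiple occurs as a deviation after division by a large power of $2$. So pools provide copying, multiplication by powers, and divisibility. In Section~\ref{sec:systems} we show that these relations and linear equations can express every Diophantine problem, using only very small numbers. In Section~\ref{sec:networks} we rewrite such a system as a flow problem and realize the flows by droplets, which proves Theorem~\ref{thm:main}.

\subsection{Related Work}

Algorithms for constructing mixing graphs go back to Thies et al.\ \cite{TUTA08}. Dinh, Yamashita and Ho \cite{DYH14} used integer programming to search among graphs of bounded depth, but a search of that kind is not complete \cite{CC20}. The closest earlier work is \cite{CC20}, and we know of no later decision procedure or undecidability proof for the general problem. In the gossip literature, Shi et al.\ \cite{SLJJ16} showed that one finite schedule can average all initial states exactly only when $n$ is a power of two.

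Zhan \cite{Zha20} used his closure theorem to rule out finite universal sets of doubly stochastic matrices. Gollin et al.\ \cite{GHH24} proved a related compactness theorem for averaging over connected subsets of a graph. In that model, Tao and Yang \cite{TY26} recently showed that $n^{(2+o(1))n}$ steps suffice to maximize one coordinate. Undecidability results for matrix semigroups, such as \cite{Pat70}, usually encode the instance in the generators, which our problem does not allow.

The arithmetic part of our proof adapts known methods. Defining squaring from addition and divisibility up to powers of a fixed number is an idea of Denef \cite{Den79}, which Cerda-Romero and Martinez-Ranero \cite{CM17} carried over to rings such as $\zz[1/2]$. Pheidas \cite{Phe87} treated the relation $y=p^tx$, and the use of shifted arguments in Lemma~\ref{lem:mul} comes from that line of work. We need versions in which all divisors are near $1$ and all witnesses are small, so we give full proofs.

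\section{Preliminaries}

Let $\nn=\{0,1,\ldots\}$ and $[n]=\{1,\ldots,n\}$. For nonempty $P\subseteq[n]$, the \emph{averaging} $A_P$ is the $n\times n$ matrix that replaces the coordinates in $P$ by their mean and fixes the others. Let $\mathcal{G}_n$ be the set of finite products of the matrices $A_{\{i,j\}}$, including the identity.

A \emph{droplet} is a position $i\in[n]$, and it holds a real \emph{concentration}. A \emph{mix} applies some $A_{\{i,j\}}$ with $i\neq j$, and a \emph{run} is a finite sequence of mixes. Sorting the mixers topologically shows that a mixing graph converts $I$ into $T$ exactly when some run does, up to the order of the outputs.

Mixing commutes with affine changes of the concentration scale, so we ignore the restriction to $[0,1]$ until the end. Any $2^j$ droplets can be brought exactly to their mean: do so for each half, and then mix the two halves in pairs.

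\subsection*{Dyadic Rationals}

Let $\dd=\zz[1/2]$ and $\pw=\{(-1/2)^t:t\geq1\}$. We write $x\mid y$ if $y\in x\dd$. Each nonzero $x\in\dd$ is $\pm2^j\odd(x)$ for a unique positive odd integer $\odd(x)$. If $x\mid y$ and $y\neq0$, then $x\neq0$ and $\odd(x)\leq\odd(y)$.

\begin{definition}
For $\tau\in\nn$, a number is \emph{$\tau$-small} if it equals $m2^{-t}$ for some integers $m$ and $t\geq2|m|+\tau$.
\end{definition}

We will often use the following immediate fact:
\begin{equation}\label{eq:small}
\text{for fixed $c\in\dd$, $i\geq1$ and $\tau$, the number $cz^i$ is $\tau$-small for all but finitely many $z\in\pw$.}
\end{equation}

\subsection*{Diophantine Sets}

Fix a recursively enumerable set $K\subseteq\nn$ that is complete under many-one reductions. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat93}, there is an integer polynomial $f$ such that $a\in K$ if and only if $f(a,Y_1,\ldots,Y_r)=0$ has a solution in $\zz$. A device of Julia Robinson \cite{Rob49} transfers this to $\dd$.

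\begin{lemma}\label{lem:dprm}
There is a finite set $\mathcal{E}$ of equations in unknowns $X_0,\ldots,X_m$, each of the form $X_i=1$, $X_i+X_j=X_l$ or $X_i^2=X_j$, such that for every $a\in\nn$, we have $a\in K$ if and only if $\mathcal{E}$ has a solution in $\dd$ with $X_0=a$.
\end{lemma}
\begin{proof}
We claim that $Y\in\dd$ is an integer if and only if $7Y^2+2$ is a sum of three squares in $\dd$. For an integer $Y$, this number is $1$, $2$ or $6$ modulo $8$, so Legendre's three-square theorem applies. If $Y=A/2^s$ with $A$ odd and $s\geq1$, then $4^s(7Y^2+2)\equiv7\pmod 8$. Clearing denominators would write a number $4^j(8l+7)$ as a sum of three integer squares, which is impossible.

Add this condition for each $Y_i$ to the equation $f(X_0,Y_1,\ldots,Y_r)=0$. Then introduce unknowns for all intermediate results, expressing products by $2UV=(U+V)^2-U^2-V^2$.
\end{proof}

\section{Concentrations as Colors}\label{sec:colors}

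We start with a bound that is familiar from consensus theory (see \cite{Lor05}).

\begin{lemma}\label{lem:gap}
Every nonzero entry of a matrix in $\clos\mathcal{G}_n$ is at least $2^{1-n}$.
\end{lemma}
\begin{proof}
Follow one column along a run. It starts as a unit vector, and its support never shrinks. Its least positive entry can decrease only when a positive entry is mixed with a zero, and then by a factor of at most $2$. Such a step enlarges the support, so it occurs at most $n-1$ times. The bound passes to limits.
\end{proof}

The next theorem is the case of Zhan's result that we need. For completeness we include a direct proof of this case.

\begin{theorem}[\cite{Zha20}]\label{thm:closure}
Every matrix in $\clos\mathcal{G}_n$ is a finite product of averagings $A_P$. In particular, its entries are rational.
\end{theorem}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Call a run \emph{connected} if its pairs form a connected graph on $[n]$. The matrix of a disconnected run splits into two smaller blocks, along one of finitely many partitions. By induction, every limit of such matrices is a finite product of averagings.

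Cut a run, from its beginning, into shortest connected \emph{segments} and a disconnected remainder. Each segment is a disconnected run followed by one mix. During a segment, every column support other than $[n]$ grows. So the matrix of $n-1$ consecutive segments is positive. By Lemma~\ref{lem:gap} it has the form $\gamma A_{[n]}+(1-\gamma)M'$, with $\gamma=n2^{1-n}\in(0,1]$ and $M'$ doubly stochastic. Since $A_{[n]}$ absorbs doubly stochastic matrices on both sides, the matrix of a run with at least $L(n-1)$ segments is entrywise within $(1-\gamma)^L$ of $A_{[n]}$.

Now let the matrices of a sequence of runs converge to $M$. If the numbers of segments are unbounded, then $M=A_{[n]}$. Otherwise, pass to a subsequence on which the number of segments and their last mixes are constant, and the matrices of all the disconnected pieces converge. Then $M$ is a finite product of mixes and limits of disconnected runs.
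\end{proof}

Give each droplet an initial color from a finite set $\Gamma$. After a run with matrix $M$, the \emph{composition} of droplet $i$ is the probability vector $r$ on $\Gamma$ in which $r[g]$ is the sum of $M[i,j]$ over all $j$ of initial color $g$. Its \emph{palette} is $\supp r$, and we say that the droplet \emph{contains} the colors in its palette. A mix gives both droplets the union of their palettes.

\begin{definition}
A rational probability vector $\rho$ on $\Gamma$ is \emph{identified} by $\xi\in\mathbb{R}^\Gamma$ if no other rational probability vector $r$ satisfies $\ip{r,\xi}=\ip{\rho,\xi}$.
\end{definition}

\begin{lemma}\label{lem:color}
Fix $n$ and the initial colors, and let $\rho$ be identified by $\xi$. Then the following holds for all sufficiently small $\eta>0$. Suppose that every droplet of initial color $g$ starts within $\eta$ of $\xi[g]$, for every $g$. Then after any run, every droplet with concentration within $\eta$ of $\ip{\rho,\xi}$ has palette $\supp\rho$.
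\end{lemma}
\begin{proof}
Let $C$ be the set of compositions given by rows of matrices in $\clos\mathcal{G}_n$. It is compact, and by Theorem~\ref{thm:closure} it consists of rational vectors. By Lemma~\ref{lem:gap} the support is locally constant on $C$, so
\[C'=\{r\in C:\supp r\neq\supp\rho\}\]
is compact. The function $|\ip{r-\rho,\xi}|$ has no zero on $C'$, so it exceeds $2\eta$ throughout $C'$ when $\eta$ is small enough. A droplet of composition $r$ has concentration within $\eta$ of $\ip{r,\xi}$. If that concentration is also within $\eta$ of $\ip{\rho,\xi}$, then $r\notin C'$.
\end{proof}

\section{Small Solutions of Dyadic Systems}\label{sec:systems}

We work with two relations on $\dd$:
\[\Pow(x,w)\iff w\in(1+x)\pw,\qquad\quad \Div(x,w)\iff w\in(1+x)\dd.\]

\begin{definition}
A \emph{system} consists of finitely many variables over $\dd$ and finitely many constraints of the forms $L=0$, $\Pow(L,L')$ and $\Div(L,L')$, where $L$ and $L'$ are homogeneous linear forms with integer coefficients. A solution is \emph{$\tau$-small} if the value of each variable is $\tau$-small, and each constraint $\Div(L,L')$ holds with $L'=(1+L)q$ for some $\tau$-small $q$.
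\end{definition}

Let $\Mul(z,x,v)$ stand for the twelve constraints $\Pow(jx,z+jv)$ with $j=0,\ldots,11$.

\begin{lemma}\label{lem:mul}
$\Mul(z,x,v)$ holds if and only if $z\in\pw$ and $v=zx$.
\end{lemma}
\begin{proof}
The `if' part is clear. Conversely, $j=0$ gives $z\in\pw$. Suppose $v\neq zx$, so that $h(t)=(z+tv)/(1+tx)$ is a nonconstant M\"obius function. One of the intervals $[0,3]$, $[4,7]$, $[8,11]$ contains no zero of its numerator or denominator. On that interval $h$ is strictly monotone with constant sign, and its values at the four integers lie in $\pw$. Let $h_1<h_2<h_3<h_4$ be their absolute values. Invariance of the cross-ratio gives
\[\frac{h_2-h_1}{h_3-h_1}\cdot\frac{h_4-h_3}{h_4-h_2}=\frac14.\]
Distinct elements of $\pw$ with the same sign differ by a factor of at least $4$. So the first factor is less than $h_2/h_3\leq1/4$. The second is less than $1$, a contradiction.
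\end{proof}

We can also impose a condition $1+L\mid1+L'$, by taking a new variable $w$ with the constraints
\begin{equation}\label{eq:dvd}
\Pow(L',w),\qquad\Div(L,w).
\end{equation}
These imply the condition, as the elements of $\pw$ are units of $\dd$. Conversely, if $1+L'=(1+L)c$ with $c\in\dd$, then $w=z'(1+L')$ satisfies \eqref{eq:dvd} for every $z'\in\pw$. By \eqref{eq:small} we can make both $w$ and the quotient $z'c$ be $\tau$-small.

Define a set of constraints $\Sq(x,y)$ as follows. Take a new variable $z$. Using $\Mul$, force $z\in\pw$ and introduce variables equal to $z^2,z^4,z^8$, $\zeta=z^{16}$, $\zeta x$, $\zeta y$ and $\zeta^2y$. Using \eqref{eq:dvd}, impose the five conditions
\begin{equation}\label{eq:sq}
1\pm x\mid1-z,\qquad1\pm y\mid1-z,\qquad1+\zeta x\mid1-\zeta^2y.
\end{equation}

\begin{lemma}\label{lem:square}
Let $x,y\in\dd$ and $\tau\in\nn$.
\begin{enumerate}
\item If $\Sq(x,y)$ can be satisfied and $x\neq0$, then $y=x^2$.
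\item If $y=x^2$ and $|x|<1$, then $\Sq(x,y)$ can be satisfied with all new variables and all quotients in its $\Div$ constraints $\tau$-small.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, let $p=1/|z|\geq2$ and $Q=\odd(1-z)\leq p+1$. Write $x=A/2^s$ with $A\in\zz$ and $s\geq0$ minimal. If $s\geq1$, then both $2^s\pm A$ are odd, so \eqref{eq:sq} gives $2^s+|A|\leq Q$. If $s=0$, then one of $1\pm A$ is not a multiple of $4$, so $|A|\leq2Q+1$. In both cases $|A|$ and $2^s$ are at most $2p+3\leq p^3$. The same bound holds for the numerator and denominator of $y$. Hence, if $y\neq x^2$,
\[\odd(x^2-y)\leq2p^9.\]
On the other hand, $0<|A|\leq p^3$ and $p$ is a power of $2$, so $p^{16}2^s+A$ and $A$ have the same $2$-adic valuation. Therefore
\[\odd(1+\zeta x)=\odd(p^{16}2^s+A)\geq\frac{p^{16}-p^3}{p^3}>2p^9.\]
But $1+\zeta x$ divides both $1-\zeta^2y$ and $1-\zeta^2x^2$, so it divides $x^2-y$. Thus $y=x^2$.

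For the second claim, take $z=(-1/2)^t$, where $t$ is a positive multiple of the order of $-2$ modulo $\odd(1-x^4)$. Each of $1\pm x$ and $1\pm y$ divides $1-x^4$, which divides $1-z$. The last condition in \eqref{eq:sq} holds since $y=x^2$. By \eqref{eq:small}, for large $t$ the variable $z$ and all the products are $\tau$-small. Finally choose the five variables $w$ as described after \eqref{eq:dvd}.
\end{proof}

\begin{theorem}\label{thm:system}
There is a system $\Sigma$ with two distinguished variables $\alpha,\beta$ and the following property. Let $a,\tau\in\nn$, and prescribe the values
\begin{equation}\label{eq:param}
\alpha=4^{-(a+\tau+1)},\qquad\beta=a\alpha.
\end{equation}
If $\Sigma$ has a solution with these values, then $a\in K$. If $a\in K$, then it has a $\tau$-small solution with these values.
\end{theorem}
\begin{proof}
Take variables $z,u,x_0,\ldots,x_m$ with the constraints $\Mul(z,\alpha,u)$ and $\Mul(z,\beta,x_0)$. Translate the equations of Lemma~\ref{lem:dprm} as follows:
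\begin{itemize}
\item $X_i=1$ becomes $x_i=u$, and $X_i+X_j=X_l$ becomes $x_i+x_j=x_l$.
\item $X_i^2=X_j$ becomes $\Mul(u,\,9x_j+6x_i+u,\,y)$ and $\Sq(3x_i+u,\,y)$. Here $y$ and the auxiliary variables of $\Sq$ are new for each equation.
\end{itemize}
In any solution $u=z\alpha$ is a unit, so $X_i=x_i/u$ lies in $\dd$, and $X_0=a$. The linear equations of $\mathcal{E}$ clearly hold. Since $-1/3\notin\dd$, we have $3x_i+u\neq0$. So for each quadratic equation Lemma~\ref{lem:square} gives $(3X_i+1)^2=9X_j+6X_i+1$, that is, $X_i^2=X_j$. Hence $a\in K$.

Conversely, let $(X_i)$ solve $\mathcal{E}$ with $X_0=a$. The values \eqref{eq:param} are $\tau$-small. For $z\in\pw$, put $u=z\alpha\in\pw$ and $x_i=uX_i$, and put $y=u^2(3X_i+1)^2$ for each quadratic equation. By \eqref{eq:small} we can choose $z$ so that it and all these values are $\tau$-small, and $|3x_i+u|<1$ for all $i$. Lemma~\ref{lem:square} supplies the remaining variables.
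\end{proof}

\section{Flow Networks and Mixing Graphs}\label{sec:networks}

\subsection{Pools as Arithmetic Gadgets}

\begin{lemma}\label{lem:generate}
For every $0$-small $v$, the ten droplets $(1,-1,0,\ldots,0)$ can be converted into $(v,-v,0,\ldots,0)$.
\end{lemma}
\begin{proof}
Suppose the droplets are $\pm p$, $\pm q$ and six zeros. Mix $p$ with a zero and $q$ with a zero. Then mix one $p/2$ with one $q/2$, and the other $p/2$ with a third zero. These five droplets now hold
\[p/4,\quad p/4,\quad(p+q)/4,\quad(p+q)/4,\quad q/2.\]
Treat $-p$, $-q$ and the other three zeros in the same way. Mixing three pairs of opposite droplets leaves $\pm p/4$, $\pm(p+q)/4$ and six zeros.

Let $v=m2^{-t}$ with $t\geq2|m|$. Starting from $(p,q)=(1,0)$, after $|m|$ such rounds we have $q=|m|4^{-|m|}$. Mix $p$ with $-p$. We can now halve $\pm q$, by mixing each with a zero and then mixing one opposite pair. Do this $t-2|m|$ times.
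\end{proof}

Let $\Lambda_k\subset\dd^k$ be the set of vectors obtained from $(1/2,1/2,0,\ldots,0)$ by a run and a permutation.

\begin{lemma}\label{lem:pools}
\begin{enumerate}
\item $\Lambda_2=\{(1/2,1/2)\}$.
\item $\Lambda_3$ consists of the permutations of $\frac13(1-z,1-z,1+2z)$ for $z\in\pw$.
\item $\Lambda_{16}$ contains $\frac1{16}(1+q,1-q,1,\ldots,1)$ for every $0$-small $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is clear. In the second, the initial vector has $z=-1/2$, and every mix of unequal entries replaces $z$ by $-z/2$. For the third, scale by $16$. Mixing with zeros turns $(8,8,0,\ldots,0)$ into eight $2$'s and eight $0$'s. Seven more mixes give $(2,0,1,\ldots,1)$. Now apply Lemma~\ref{lem:generate} to the deviations from $1$.
\end{proof}

\subsection{From Systems to Flows}

\begin{definition}
A \emph{network} is a finite directed multigraph, whose vertices we call \emph{junctions}, together with a family of \emph{boxes}. A box $B$ is a set of $|B|\geq2$ edges with a common tail, called its \emph{feeder}. Distinct boxes have distinct feeders. Edges in no box are \emph{links}. The network is \emph{simple} if its underlying undirected graph has no loops or parallel edges, and no two feeders are adjacent.

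Given a \emph{supply} $b_J\in\dd$ for each junction $J$, a \emph{flow} assigns $y_e\in\dd$ to each edge $e$ so that:
\begin{enumerate}
\item At each junction $J$, the sum over outgoing edges minus the sum over incoming edges is $b_J$.
\item For each box $B$ there is $\lambda\in\Lambda_{|B|}$, indexed by $B$, such that
\begin{equation}\label{eq:box}
1+y_e=(|B|+\delta_B)\lambda_e\quad\text{for all }e\in B,\qquad\text{where }\delta_B=\sum_{e\in B}y_e.
\end{equation}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:network}
There is a simple network, with each supply one of the expressions $0$, $\alpha$, $\beta$, $-\alpha-\beta$, such that for all prescribed values $\alpha,\beta\in\dd$:
\begin{enumerate}
\item If there is a flow, then $\Sigma$ has a solution.
\item Every $0$-small solution of $\Sigma$ gives a flow, in which each $y_e$ is a fixed integer linear form in the variables.
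\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pools}, condition \eqref{eq:box} has the following meanings.
\begin{itemize}
\item On two edges, it says that their values are equal.
\item On three edges with values $(x-w,x-w,x+2w)$, it is equivalent to $\Pow(x,w)$.
\item On sixteen edges with values $(x+w,x-w,x,\ldots,x)$, it implies $\Div(x,w)$. It holds whenever $w=(1+x)q$ for a $0$-small $q$.
\end{itemize}
Start with one junction $G$. For each variable of $\Sigma$, add a loop at $G$ to carry its value. For each $\Pow$ or $\Div$ constraint, add a feeder $F$, a link $G\to F$, and a box of $3$ or $16$ edges $F\to G$, respectively. Call the loops and these box edges \emph{primary}.

What remains to be enforced is a list of equations $\sum_e m_{ie}y_e=\gamma_i$ on the primary edges, with integer coefficients. They are the linear constraints of $\Sigma$, the equations giving the box edges the forms above, and the two equations prescribing $\alpha$ and $\beta$. Only the last two have a right side other than $0$. For each equation add a junction $E_i$ with supply $\gamma_i$. Give $G$ the supply $-\alpha-\beta$, and all other junctions, including those added below, the supply $0$.

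Given an edge $e=(U\to W)$ and junctions $C,C'$, we \emph{tap} $e$ from $C$ to $C'$ as follows. Add junctions $P,F_1,F_2$, and change the head of $e$ to $P$. Add the link $F_1\to F_2$ and the boxes
\[\{F_1\to P,\ F_1\to C\},\qquad\{F_2\to W,\ F_2\to C'\}.\]
The conditions at the new junctions and boxes hold exactly when both edges of the first box carry $-y_e$, the link carries $2y_e$, and both edges of the second box carry $y_e$. So $W$ still receives $y_e$, and in addition $y_e$ is moved from $C$ to $C'$.

For all $i$ and all primary $e$, tap $e$ a total of $|m_{ie}|$ times, from $E_i$ to $G$ if $m_{ie}>0$ and from $G$ to $E_i$ if $m_{ie}<0$. Conservation at $E_i$ is now the $i$-th equation. Conservation at $G$ follows from conservation elsewhere, because the supplies sum to zero. All edge values are integer linear forms in the primary ones, so both claims hold.

Finally, replace each edge by a directed path of three edges through two new junctions. The first edge takes the place of the old one in its box, if it had one. This makes the network simple and preserves the flows.
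\end{proof}

\subsection{From Flows to Droplets}

Fix the network of Lemma~\ref{lem:network}. We construct the instance in four steps, of which only the last depends on $a$.

\paragraph{Droplets.} Choose a power of two $s$ such that each of the linear forms for $y_e$ and $\delta_B$ has coefficients of total absolute value at most $s$. For a junction $J$, let $d_J$ be the number of links incident to $J$, plus the number of box edges entering $J$, plus one if $J$ is a feeder. Choose a power of two $N\geq10s\max_Jd_J$. The colors are the junctions and the boxes. There are $N+d_J$ droplets of color $J$ and $|B|-1$ droplets of color $B$. Their total number $n$ is $N$ times the number of junctions, plus twice the number of edges.

\paragraph{Accuracy.} Choose reals $\xi[J]$ for the junctions which, together with $1$, are linearly independent over $\mathbb{Q}$. For a box $B$ with feeder $F$, put $\xi[B]=\xi[F]-|B|$. Writing $\mathbf{1}_g$ for the unit vector of color $g$, define
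\[
\begin{array}{ll}
\rho_J=\mathbf{1}_J&\text{for a junction }J,\\[3pt]
\rho_e=\frac12\mathbf{1}_J+\frac12\mathbf{1}_{J'}&\text{for a link }e=(J\to J'),\\[3pt]
\rho_e=\frac1{2|B|}\mathbf{1}_F+\frac{|B|-1}{2|B|}\mathbf{1}_B+\frac12\mathbf{1}_J&\text{for an edge }e=(F\to J)\text{ of a box }B.
\end{array}
\]
Each of these vectors $\rho$ is identified by $\xi$. Indeed, let $r$ be a rational probability vector with $\ip{r,\xi}=\ip{\rho,\xi}$. By linear independence, $r$ and $\rho$ agree at every junction that is not a feeder, $r[F]+r[B]=\rho[F]+\rho[B]$ for each box $B$ with feeder $F$, and $\sum_B|B|r[B]=\sum_B|B|\rho[B]$. As feeders are not adjacent, $\rho[F]+\rho[B]$ is positive for at most one box. Both vectors vanish on all other boxes and their feeders, and the last equation then gives $r=\rho$.

Fix $\eta\in(0,1)$ for which Lemma~\ref{lem:color} holds for all these vectors.

\paragraph{Input.} Choose $c_J\in\dd$ within $\eta/2$ of $\xi[J]$, and put $c_B=c_F-|B|$ for a box $B$ with feeder $F$. Let $\theta\leq\eta/2$ be a power of $1/2$, and let $\tau=\log_2(s/\theta)$. In the input $I$, all droplets of color $B$ have concentration $c_B$. Among the droplets of color $J$, there are $sd_J$ with concentration $c_J+\theta$ and $sd_J$ with concentration $c_J-\theta$, and the rest have concentration $c_J$.

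\paragraph{Target.} Given $a\in\nn$, define the supplies by \eqref{eq:param}. The target $T_a$ consists of
\[
\begin{array}{ll}
N\text{ copies of }c_J-b_J/N&\text{for each junction }J,\\[3pt]
2\text{ copies of }(c_J+c_{J'})/2&\text{for each link }J\to J',\\[3pt]
2\text{ copies of }(c_B+1+c_J)/2&\text{for each edge }F\to J\text{ of a box }B.
\end{array}
\]
Since $|b_J|\leq\alpha+\beta\leq2^{-\tau}\leq\eta/2$, each of these values is within $\eta$ of the corresponding $\ip{\rho,\xi}$. Each input of color $g$ is within $\eta$ of $\xi[g]$.

\begin{lemma}\label{lem:complete}
If $a\in K$, then $T_a$ is reachable from $I$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:system} and Lemma~\ref{lem:network}, there is a flow in which each $\pm y_e$ and each $\delta_B$ is a sum of exactly $s$ numbers that are $\tau$-small, zeros allowed.

Within each color $J$ we first prepare $d_J$ droplets: one at $c_J+y_e$ for each outgoing link $e$, one at $c_J-y_e$ for each incoming edge $e$, and one at $c_J+\delta_B$ if $J$ feeds $B$. To prepare $c_J+v_1+\cdots+v_s$ with all $v_i$ being $\tau$-small, take $s$ unused groups of ten droplets $(c_J+\theta,c_J-\theta,c_J,\ldots,c_J)$. There are enough groups by the choice of $N$. Each $sv_i/\theta$ is $0$-small, so Lemma~\ref{lem:generate} produces $c_J+sv_i$ in the $i$-th group. Bring these $s$ droplets to their mean, and keep one of them. When all $d_J$ droplets are prepared, the other $N$ droplets of color $J$ have total concentration $Nc_J-b_J$. Bring them to their mean too.

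For each box $B$ with feeder $F$, take the droplet at $c_F+\delta_B=c_B+|B|+\delta_B$ and the $|B|-1$ droplets at $c_B$. By \eqref{eq:box} they can be converted into the concentrations $c_B+1+y_e$ for $e\in B$. Finally, for each edge $e$ of the network, mix the two droplets prepared for it. The terms $y_e$ and $-y_e$ cancel, and we obtain $T_a$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $T_a$ is reachable from $I$, then $a\in K$.
\end{lemma}
\begin{proof}
Take a run from $I$ to $T_a$. Delete every mix of two droplets whose rows in the current matrix are equal, since it has no effect. By Lemma~\ref{lem:color}, the final palettes are $\{J\}$ for the $N$ outputs of a junction $J$, $\{J,J'\}$ for the two outputs of a link $J\to J'$, and $\{F,B,J\}$ for the two outputs of an edge $F\to J$ of a box $B$. We first determine the shape of the run, and then read off a flow.

The \emph{critical pair} of a link $J\to J'$ is $\{J,J'\}$. The critical pairs of an edge $F\to J$ of $B$ are $\{F,J\}$ and $\{B,J\}$. As the network is simple, the only final palettes that include a critical pair of $e$ are those of the two outputs of $e$. Consider the first mix whose result contains that pair. Palettes never shrink, so its two droplets are the outputs of $e$. They are not mixed again: a mix with a third droplet would spread the pair, and a mix with each other would have been deleted. So this is the last mix of these two droplets, and in particular it is the same for both critical pairs of a box edge. We say that it \emph{closes} $e$.

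Before $e$ is closed, no droplet contains a critical pair of $e$. Hence a link $J\to J'$ is closed by mixing the palettes $\{J\}$ and $\{J'\}$. When an edge $F\to J$ of $B$ is closed, an input containing $J$ contains neither $F$ nor $B$, so the two palettes are $\{J\}$ and $\{F,B\}$.

Call a droplet \emph{inside} $B$ while its palette is $\{B\}$ or $\{F,B\}$, where $F$ feeds $B$. A mix that closes no edge produces a subset of a final palette with no critical pair. So it is of one of three kinds:
\begin{enumerate}
\item[(i)] Both droplets have palette $\{J\}$ for the same junction $J$.
\item[(ii)] Both droplets are inside the same box.
\item[(iii)] One droplet is inside a box $B$, and the other has palette $\{F\}$, where $F$ feeds $B$.
\end{enumerate}
The number of droplets containing $B$ is $|B|-1$ at the start and $2|B|$ at the end. It increases by one at each of the $|B|$ closings of edges of $B$, increases by one at each mix of kind (iii) for $B$, and is otherwise constant. So there is exactly one mix of kind (iii) for $B$.

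Let $c_F+\delta$ be the concentration of the droplet that enters $B$ in this mix. No edge of $B$ can be closed earlier. Just after this mix, the droplets inside $B$ therefore have the concentrations $c_B+(|B|+\delta)\lambda_i$, where $\lambda=(1/2,1/2,0,\ldots,0)$. From then on they mix only with each other, until each leaves to close one edge of $B$. So the one that closes $e$ has concentration $c_B+(|B|+\delta)\lambda_e$, for some $\lambda\in\Lambda_{|B|}$. Put
\[y_e=(|B|+\delta)\lambda_e-1.\]
These numbers sum to $\delta$, so $\delta=\delta_B$ and \eqref{eq:box} holds. The target value of $e=(F\to J)$ shows that the other input of its closing mix has concentration $c_J-y_e$. Similarly, the inputs that close a link $e=(J\to J')$ have concentrations $c_J+y_e$ and $c_{J'}-y_e$ for some number $y_e$. All the $y_e$ lie in $\dd$.

For a junction $J$, consider the sum of the deviations from $c_J$ over all droplets with palette $\{J\}$. It is $0$ at the start and $-b_J$ at the end, and mixes of kind (i) preserve it. The droplets that lose this palette take away $y_e$ for each outgoing link, $\delta_B$ if $J$ feeds $B$, and $-y_e$ for each incoming edge. These amounts thus sum to $b_J$, which is conservation at $J$. So $y$ is a flow, and $a\in K$ by Lemma~\ref{lem:network} and Theorem~\ref{thm:system}.
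\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, $a\in K$ if and only if $T_a$ is reachable from $I$. The map $a\mapsto T_a$ is computable: although $\eta$ came from a compactness argument, the map uses only one fixed network and finitely many fixed dyadic constants. All concentrations in $I$ and in the targets $T_a$ lie in one bounded interval, so a fixed map $x\mapsto2^{-j}(x+l)$ with $j,l\in\nn$ moves them into $[0,1]$. Thus $K$ many-one reduces to the set of targets reachable from a fixed input. That set is recursively enumerable, since we can list all runs.
\end{proof}

The \emph{precision} of a mixing graph on a given input is the least $t$ such that all concentrations occurring in it lie in $2^{-t}\zz$.

\begin{corollary}
For the input $I$ of Theorem~\ref{thm:main}, no computable function of $T$ bounds the least size, the least depth, or the least precision of a mixing graph converting $I$ into $T$, over all reachable $T$. Also, there are $n$ and $x\in\dd^n$ for which the orbit $\{Mx:M\in\mathcal{G}_n\}$ is undecidable.
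\end{corollary}
\begin{proof}
A bound on size or depth leaves finitely many graphs to try, and a bound on precision leaves finitely many states to search. Either would decide reachability from $I$. For the last claim, let $x$ list the elements of $I$. Then $T$ is reachable if and only if one of its at most $n!$ orderings lies in the orbit of $x$.
\end{proof}

\end{document}
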